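\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[thm]{Algorithm}

\newcommand{\PPP}{\mathcal P}
\newcommand{\QQQ}{\mathcal Q}
\newcommand{\JJJ}{\mathcal J}
\newcommand{\problem}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{#1}\hfill\textbf{Parameter:} #3\\
\textbf{Input:} #2\\ \textbf{Question:} #4\end{minipage}}\par\medskip}

\title{Existential FO Model Checking on Posets\\ at the Speed of Clique Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an existential first-order (FO) sentence $\phi$ with $k$
variables can be evaluated on an $n$-element poset of width $w$ in time
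$f(|\phi|)\cdot w^{(\omega/3+\varepsilon)k}\cdot n^c$ for every fixed
$\varepsilon>0$, where $\omega$ is the matrix multiplication exponent and $c$
is an absolute constant. The previous bound, due to Gajarsk\'y, Hlin\v en\'y,
Obdr\v z\'alek and Ordyniak (LMCS 2015), was $f(|\phi|)\cdot w^k\cdot n^2$. Our
proof is a reduction, and it turns any algorithm for clique detection into a
model checking algorithm with the same exponent per variable. We also improve
the dependence on $w$ and on $n$ simultaneously: for each $\delta>0$, time
$f(|\phi|)\cdot w^{(1-\eta)k}\cdot n^{1+\delta}+O(w^2n\log n)$ suffices with
some $\eta>0$. In the opposite direction, the exponent of $w$ that we obtain is
optimal up to a factor of two for posets, and exactly optimal for the analogous
problem on graphs of Dilworth number~$w$.
\end{abstract}

\section{Introduction}

In the \emph{model checking} problem we are given a finite structure and a
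logical sentence, and we have to decide whether the sentence is true in the
structure. For first-order (FO) logic this is hard even if all quantifiers are
existential, since such a sentence can ask for a $k$-clique in a graph. One
therefore looks for a structural parameter $w$ that can replace the input size
$n$ in the brute-force factor $n^k$, where $k$ is the number of variables.

For partially ordered sets, the \emph{width} is such a parameter. Bova, Ganian
and Szeider~\cite{BGS14} solved existential FO model checking on posets of
width $w$ in time $f(|\phi|)\cdot n^{g(w)}$. Gajarsk\'y, Hlin\v en\'y,
Obdr\v z\'alek and Ordyniak~\cite{GHOO15}, in the work closest to ours, showed
that the problem is fixed-parameter tractable in $|\phi|$ and $w$ together.
Their algorithm takes time
\[ f(|\phi|)\cdot w^k\cdot n^2. \]
It partitions the poset into $w$ chains, tries all $w^k$ assignments of
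variables to chains, and solves a tractable constraint problem for each.

Later research has widened the scope of this theorem. Gajarsk\'y et
al.~\cite{GHL15} handled full FO logic in time $f(|\phi|,w)\cdot n^2$. Bonnet
et al.~\cite{BKTW} generalized this to structures given with a contraction
sequence of bounded twin-width, and Balab\'an and Hlin\v en\'y~\cite{BH21}
compute a sequence of width $O(w)$ for a poset in time $O(wn^2)$. Recently,
Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT26} proved tractability on all
monadically dependent classes. Related constraint problems with few variables
and ordered domains are studied in~\cite{JLVW25}.

These results do not lower the factor $w^k$. In particular, the dedicated
twin-width algorithm for induced subgraphs~\cite{BGKTW} goes through the
connected sets of up to $k$ vertices in a graph of degree $O(w)$. On the other
hand, brute force is not optimal on unrestricted inputs: Ne\v set\v ril and
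Poljak~\cite{NP85} find $k$-vertex patterns in time roughly $n^{\omega k/3}$,
where $\omega$ is the matrix multiplication exponent. Our main result is that
the width can replace the size in this faster bound too. The formal definitions
are in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Fix $\tau$ with $\omega<\tau\le3$. For a sentence $\phi$ with $k$ variables and
an $n$-element poset of width $w$, \textsc{Poset $\exists$-FO-Model Checking}
can be solved within each of the following time bounds, where
$F=2^{O(k^2)}|\phi|$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F\cdot w^{\tau k/3}\cdot n^c$, where $c$ is an absolute constant;
\item $F\cdot w^{(1-\delta(3-\tau)/18)k}\cdot n^{1+\delta}+O(w^2n\log n)$, for
every $\delta\in[0,3]$.
\end{enumerate}
Moreover, if $r,\beta\ge2$ are constants such that $r$-cliques in $N$-vertex
graphs can be detected in time $O(N^\beta)$, then \textup{(a)} holds with
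$\beta/r$ in place of $\tau/3$ and with $c$ depending only on~$r$.
\end{thm}

With the recent bound $\omega\le9/4$~\cite{Ope26}, the theorem gives the running
times
\[
F\cdot w^{0.751k}\cdot n^c,\qquad F\cdot w^{0.96k}\cdot n^2,\qquad
F\cdot w^k\cdot n+O(w^2n\log n).
\]
With the older bound $\omega<2.372$~\cite{ADV25}, the two constants become
$0.791$ and $0.97$. To our knowledge, no running time of the form
$f(|\phi|)\cdot w^{(1-\varepsilon)k}\cdot n^{O(1)}$ was known before. The third
running time (the case $\delta=0$) needs only known tools. The
Ne\v set\v ril--Poljak bound has itself been beaten lately (see the account in
\cite[Section~1.3]{Rec26}), and the last sentence of the theorem carries every
such improvement over to posets.

The method of~\cite{NP85} divides the variables into three groups, lists the
partial solutions of each group, and looks for a triangle. To use it here, we
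can afford to keep only about one partial solution for each assignment of a
group to chains. But the right partial solution depends on the other groups.
We show in Section~\ref{sec:sep} that this dependence can be broken: once the
values of two suitable variables are known, a lexicographically least solution
falls into two balanced parts, each of which can be recomputed without the
other. This is true although every pair of variables is constrained.

We derive two algorithms from this separator theorem. The first one
(Section~\ref{sec:first}) is short and proves part~(b). The second one
(Section~\ref{sec:second}) balances the groups exactly and proves the rest of
Theorem~\ref{thm:main}. It solves a more general constraint problem, which also
covers graphs of Dilworth number~$w$.

Section~\ref{sec:lower} gives converses, none of which needs a complexity
assumption. For the constraint problem and for graphs, the best possible
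exponent of $w$ equals the exponent of clique detection. For posets we
determine it only up to a factor of two. The term $n\log n$ is necessary
already for width two.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. All algorithms are deterministic and run on a
word RAM.

\subsection{Posets, Embedding and Existential Logic}

A \emph{chain} in a poset $\PPP=(P,\le^P)$ is a set of pairwise comparable
elements. The \emph{width} of $\PPP$ is the largest number of pairwise
incomparable elements. By Dilworth's theorem it is also the least number of
chains into which $P$ can be partitioned. We assume that $a\le^Pb$ can be
tested in constant time, for instance in a matrix stored in memory.

\begin{prop}[Daskalakis et al.~\cite{DKMRV}]\label{prop:sort}
Given an $n$-element poset and an upper bound $w$ on its width, a partition
into the minimum number of chains, each of them sorted, can be found in time
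$O(w^2n\log n)$.
\end{prop}

The bound need not be supplied. We try $w'=1,2,4,\dots$, abort each run at its
time limit, and check in linear time whether the output is a partition into at
most $w'$ sorted chains. The first successful $w'$ is a valid bound and is less
than twice the width.

An \emph{existential sentence with $k$ variables} has the form
$\exists x_1\dots\exists x_k\,\psi$, where $\psi$ is a Boolean combination of
atoms $x_i\le x_j$ and $x_i=x_j$. An \emph{embedding} of $\QQQ=(Q,\le^Q)$ into
$\PPP$ is a map $e\colon Q\to P$ with $x\le^Qy\iff e(x)\le^Pe(y)$ for all
$x,y\in Q$. By antisymmetry, such a map is injective.

\problem{Poset $\exists$-FO-Model Checking}{A poset $\PPP$ of size $n$ and
width $w$, and an existential sentence $\phi$.}{$w$, $|\phi|$}{Does
$\PPP\models\phi$ hold?}

\problem{Embedding}{A poset $\PPP$ of size $n$ and width $w$, and a poset
$\QQQ$ of size $k$.}{$w$, $k$}{Does $\QQQ$ embed into $\PPP$?}

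\begin{prop}[\cite{BGS14,GHOO15}]\label{prop:emb}
From an existential sentence $\phi$ with $k$ variables one can compute, in time
$2^{O(k^2)}|\phi|$, a list of $2^{O(k^2)}$ posets of size at most $k$ such that
$\PPP\models\phi$ if and only if one of them embeds into~$\PPP$.
\end{prop}

Indeed, it suffices to take the quotients of those preorders on the variables
that satisfy~$\psi$.

\subsection{Constraint Satisfaction with Bands}

Let $C,C'$ be finite linear orders. A relation $R\subseteq C\times C'$ is a
\emph{staircase} if, after reversing none, one or both of the orders, it is
upward closed: $(a,b)\in R$, $a\le a'$ and $b\le b'$ imply $(a',b')\in R$. The
complement of a staircase is a staircase. A \emph{band} is an intersection of
staircases. Bands remain bands when elements of $C$ or $C'$ are deleted. They
are a form of the connected row-convex constraints of~\cite{DBV99}, and the
two lemmas below are standard; see also~\cite{JCC98}.

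\problem{Band CSP}{A set $V$ of $k$ variables. For each $x\in V$, a domain
$D_x$ of size at most $n$, partitioned into $w\le n$ possibly empty linear
orders $C_{x,1},\dots,C_{x,w}$, called chains. For all distinct $x,y$, a
relation $R_{xy}=R_{yx}^{-1}\subseteq D_x\times D_y$ whose restriction to every
pair of chains is a band.}{$w$, $k$}{Are there values $s(x)\in D_x$ with
$(s(x),s(y))\in R_{xy}$ for all distinct $x,y$?}

Values $a\in D_x$ and $b\in D_y$ are \emph{compatible} if $(a,b)\in R_{xy}$. A
\emph{solution on} $S\subseteq V$ gives pairwise compatible values to the
variables of $S$. A \emph{labelling} of $S$ is a map $\alpha\colon S\to[w]$,
and an assignment $s$ \emph{has labelling} $\alpha$ if
$s(x)\in C_{x,\alpha(x)}$ for all $x\in S$. Once $S$ is ordered, assignments
with the same labelling can be compared lexicographically.

Given a chain partition of $\PPP$, \textsc{Embedding} is the special case with
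$V=Q$, $D_x=P$ and
\[
R_{xy}=\{(a,b) : (a\le^Pb\iff x\le^Qy)\text{ and }(b\le^Pa\iff y\le^Qx)\}.
\]
This is because, by transitivity, $\le^P$ and $\ge^P$ are staircases on any two
chains.

\begin{lem}\label{lem:band}
Let $R\subseteq C\times C'$ be a band. Then $\{a:(a,b)\in R\}$ is an interval
of $C$ for every $b\in C'$, and the coordinatewise median of any three pairs of
$R$ belongs to~$R$.
\end{lem}
\begin{proof}
Both properties survive intersections and reversals, so let $R$ be upward
closed. The first property is then clear. Among three pairs, at least two are
at most the median in the first coordinate, and at least two are at most the
median in the second. Hence one pair is at most the median in both.
\end{proof}

\begin{lem}\label{lem:poly}
Let $T,S\subseteq V$ be disjoint. Given a solution on $T$, an ordering of $S$
and a labelling $\alpha$ of $S$, one can find in polynomial time the
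lexicographically least extension to a solution on $T\cup S$ with labelling
$\alpha$ on $S$, or report that there is none.
\end{lem}
\begin{proof}
Delete from each $C_{x,\alpha(x)}$ the values incompatible with those on $T$.
Encode the value of $x$ by Boolean variables ``$s(x)\ge a$'', linked by
implications. Every pair outside a band lies in a product of two initial or
final intervals that is disjoint from the band, and such a product is excluded
by one clause with at most two literals. So the existence of an extension is an
instance of \textsc{2-Sat}. Now fix the variables in the given order, each to
its least feasible value.
\end{proof}

\subsection{Clique Detection}

In \textsc{Multicoloured Clique} the input is an $N$-vertex graph, properly
coloured with $r$ colours, and the task is to detect an $r$-clique. For
constant $r$ it has the same complexity, up to a constant factor, as the
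detection of $r$-cliques in arbitrary graphs. For $r=3$, matrix multiplication
solves it in time $O(N^\tau)$ for every $\tau>\omega$. If the three colour
classes have sizes at most $N_1\le N_2\le N_3$, then cutting them into pieces
of size $N_1$ gives the bound
\begin{equation}\label{eq:triangle}
O\big(N_1N_2N_3/N_1^{3-\tau}\big).
\end{equation}

\section{Separators for Least Solutions}\label{sec:sep}

Fix an instance of \textsc{Band CSP} and a solution $p$ on $V$, and let
$\lambda$ be its labelling. For disjoint $T,S\subseteq V$ we say that $T$
\emph{determines} $S$, written $T\to S$, if $S$ has an ordering for which
$p|_S$ is the lexicographically least extension of $p|_T$ to a solution on
$T\cup S$ with labelling $\lambda$. In that case $p|_S$ can be computed from
$p|_T$, $\lambda|_S$ and the ordering, with no knowledge of the other labels.

We call $p$ a \emph{least solution} if $\emptyset\to V$. Every solvable
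instance has a least solution. The aim of this section is the following
theorem.

\begin{thm}\label{thm:sep}
Suppose that $T\to S$. Then $S$ can be partitioned into possibly empty sets
$T',S_1,S_2$ with $|T'|\le2$ such that $|S_i|\le\frac23|S|$ and
$T\cup T'\to S_i$ for $i=1,2$.
\end{thm}

Delete the variables outside $S$ and all values incompatible with $p|_T$. In
the new instance $p|_S$ is a least solution, and $T'\to S_i$ in the new
instance means $T\cup T'\to S_i$ in the old one. So we assume from now on that
$T=\emptyset$ and $S=V\ne\emptyset$, and we order $V$ so as to witness
$\emptyset\to V$. We shall use two rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $T\to S$, and $T'\supseteq T$ is disjoint from $S$, then $T'\to S$.
\item If $T\to S$ and $T'\to S'$, where $T'\subseteq T\cup S$ and $S'$ is
disjoint from $T\cup S$, then $T\to S\cup S'$.
\end{enumerate}
Rule (R1) holds because enlarging $T$ only removes competitors of $p|_S$. For
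(R2), put the ordering of $S$ before that of $S'$. A competitor cannot be
smaller than $p$ on $S$. If it equals $p$ on $S$, then it extends $p|_{T'}$ and
so cannot be smaller on $S'$.

The first lemma says that a single variable outside a set $X$ is enough to hold
the first variable of $X$ in place.

\begin{lem}\label{lem:block}
Let $\emptyset\ne X\subsetneq V$ and let $x$ be the first variable of $X$. There
is $y\in V\setminus X$ such that every solution $s$ on $X$ that has labelling
$\lambda$ and is compatible with $p(y)$ satisfies $s(x)\ge p(x)$.
\end{lem}
\begin{proof}
Call a solution $s$ on $X$ \emph{low} if it has labelling $\lambda$ and
$s(x)<p(x)$. Let $s,s'$ be low solutions compatible with $p|_Y$ and $p|_{Y'}$,
respectively, where $Y,Y'\subseteq V\setminus X$. Let $s''$ be the
coordinatewise median of $s$, $s'$ and $p|_X$. By Lemma~\ref{lem:band} it is a
solution on $X$, and it is low because $s$ and $s'$ are. For $y\in Y\cup Y'$
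and $v\in X$, the values in $C_{v,\lambda(v)}$ compatible with $p(y)$ form an
interval. It contains $p(v)$ and at least one of $s(v),s'(v)$, and hence it
contains $s''(v)$. Thus $s''$ is compatible with $p|_{Y\cup Y'}$.

If the lemma failed, every $y\notin X$ would have a compatible low solution.
Taking medians repeatedly, we would get a low solution compatible with all of
$p|_{V\setminus X}$. Together they form a solution on $V$ with labelling
$\lambda$ that agrees with $p$ before $x$ and is smaller at $x$. This
contradicts $\emptyset\to V$.
\end{proof}

The dependencies given by Lemma~\ref{lem:block} may form cycles. We contract
them repeatedly, in the manner of Edmonds' algorithm for optimum
branchings~\cite{Edm67}. Define \emph{clusters} inductively. A single variable
is a cluster. If $X_1,\dots,X_m$ with $m\ge2$ are disjoint clusters and there
are $y_i\in X_i$ with
\begin{equation}\label{eq:cycle}
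\{y_i\}\to X_{i+1}\qquad\text{for all $i$ (indices modulo $m$)},
\end{equation}
then $X_1\cup\dots\cup X_m$ is a cluster.

\begin{lem}\label{lem:cluster}
Every cluster $X$ satisfies $\{x\}\to X\setminus\{x\}$ for all $x\in X$.
Moreover, $V$ is a cluster.
\end{lem}
\begin{proof}
The first claim is trivial for a single variable. Otherwise, let $x\in X_1$,
say. By induction $\{x\}\to X_1\setminus\{x\}$, and \eqref{eq:cycle} and (R2)
let us append $X_2,\dots,X_m$ in turn.

Now let $X\ne V$ be a cluster, and take $x$ and $y$ from
Lemma~\ref{lem:block}. Order $X$ by putting $x$ first and continuing with an
ordering that witnesses $\{x\}\to X\setminus\{x\}$. This ordering witnesses
$\{y\}\to X$.

Partition $V$ into as few clusters as possible. If there are at least two, then
each is determined by a variable of another one. Following these dependencies
we find a cycle of at least two clusters. Its union is a cluster, contrary to
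minimality.
\end{proof}

\begin{lem}\label{lem:weights}
Let the variables of a cluster $X$ have non-negative weights with sum $W$. Then
there are $T\subseteq X$ with $|T|\le2$ and a partition of $X\setminus T$ into
parts of weight at most $\frac23W$, each determined by~$T$.
\end{lem}
\begin{proof}
We use induction on $|X|$. If $|X|=1$, take $T=X$. Otherwise let $X_i$ and
$y_i$ be as in~\eqref{eq:cycle}. There are two cases.

Suppose that some $X_i$ has weight at least $W/3$. Then $Y=X\setminus X_i$ has
weight at most $\frac23W$, and $\{y_i\}\to Y$ by \eqref{eq:cycle} and (R2). Add
the weight of $Y$ to that of $y_i$, and apply the induction hypothesis to
$X_i$, whose total weight is now $W$. If $y_i\in T$, make $Y$ a new part, which
is determined by (R1). Otherwise add $Y$ to the part containing $y_i$. The
enlarged part is determined by (R2), and its original weight is the modified
weight of the old part.

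Suppose that every $X_i$ has weight less than $W/3$. Let $j$ be least such that
$X_1\cup\dots\cup X_j$ has weight at least $W/3$. This weight is less than
$\frac23W$, so $j<m$, and $X_{j+1}\cup\dots\cup X_m$ has weight at most
$\frac23W$. Take $T=\{y_1,y_{j+1}\}$, and as parts take these two unions with
$T$ removed. Both are determined by $T$, by Lemma~\ref{lem:cluster},
\eqref{eq:cycle} and the two rules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Apply Lemma~\ref{lem:weights} to the cluster $V$ with unit weights, and call
the resulting set of at most two variables $T'$. If some part has size at least
$|V|/3$, let $S_1$ be this part. Otherwise add parts to $S_1$ until its size
reaches $|V|/3$ or no part is left. Let $S_2$ be the union of the other parts.
Both sets have size at most $\frac23|V|$, and $T'$ determines them by (R2).
\end{proof}

\begin{cor}\label{cor:blocks}
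Let $p$ be a least solution and $L\ge1$ an integer. There are a set $T$ of at
most $6L$ variables and a partition of $V\setminus T$ into $L$ possibly empty
sets, each of size at most $2k/L$ and each determined by~$T$.
\end{cor}
\begin{proof}
Start with the single set $V$ and $T=\emptyset$. While some set has size greater
than $k/L$, split it by Theorem~\ref{thm:sep} and add $T'$ to $T$. The other
sets stay determined by (R1). For each $i\ge0$, the split sets with size in
$\big((3/2)^ik/L,\,(3/2)^{i+1}k/L\big]$ are pairwise disjoint, so there are at
most $(2/3)^iL$ of them. Hence there are at most $3L$ splits, and $|T|\le6L$.
Finally, distribute the resulting sets among $L$ bins, always choosing a bin
with the fewest variables. Each bin receives at most $2k/L$ variables and is
determined by (R2).
\end{proof}

\section{Embedding with a Small Dependence on the Size}\label{sec:first}

Our first algorithm uses Theorem~\ref{thm:sep} only twice, so it has to guess
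at most four values. We combine it with a linear-time version of the algorithm
of~\cite{GHOO15}.

\begin{thm}\label{thm:first}
Fix $\tau$ with $\omega<\tau\le3$. Given a partition of $\PPP$ into $w$ sorted
chains, \textsc{Embedding} can be solved in time $O(k^2w^{k-1}n)$, and also in
time $k^{O(k)}\,w^{k-(3-\tau)k/6}\,n^4$.
\end{thm}

For a fixed labelling we use the usual propagation for monotone constraints;
compare~\cite{VDT92}.

\begin{lem}\label{lem:pointer}
Suppose that each $x\in Q$ has a sorted list $L_x$ of elements of one chain of
$\PPP$. In time $O(k^2+k\sum_x|L_x|)$ one can find the pointwise least
embedding $e$ with $e(x)\in L_x$ for all $x$, or report that no embedding
respects the lists.
\end{lem}
\begin{proof}
Keep a pointer $a_x$ into each list, starting at the bottom. We maintain the
invariant that every embedding $e$ respecting the lists has $a_x\le^Pe(x)$ for
all $x$. A pair $x\ne y$ can be violated in two ways.
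\begin{itemize}
\item If $x\le^Qy$ but $a_x\not\le^Pa_y$, advance $a_y$. This is safe, as
$e(y)=a_y$ would give $a_x\le^Pe(x)\le^Pa_y$.
\item If $x\not\le^Qy$ but $a_x\le^Pa_y$, advance $a_x$. This is safe, as
$e(x)=a_x$ would give $e(x)\le^Pa_y\le^Pe(y)$.
\end{itemize}
If a list is exhausted, there is no embedding. If no pair is violated, the
pointers form the least embedding.

To find violations, keep a queue that initially holds all of $Q$. Remove an
element and check its pairs in time $O(k)$. At the first violation, advance the
appropriate pointer and insert both members of the pair. Every violated pair
always has a member in the queue, and there are at most $k+2\sum_x|L_x|$
insertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
For the first bound, apply Lemma~\ref{lem:pointer} to each of the $w^k$
labellings, with whole chains as lists. The list lengths add up to $kw^{k-1}n$
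over all labellings, and $w\le n$.

The second bound follows from the first if $n\ge w^{k/3}$, so assume that
$n<w^{k/3}$. Suppose that there is an embedding, and let $p$ be a least
solution. Apply Theorem~\ref{thm:sep} to $Q$, and then to the larger of the two
parts. We obtain a partition of $Q$ into $T,S_1,S_2,S_3$ with $t=|T|\le4$ and
$T\to S_i$ for all $i$. If the two steps add $t_1$ and $t_2$ variables to $T$,
then the part that was not split has size between $k/3-t_1$ and $k/2$. The
other two have sizes between $(k-t_1)/6-t_2$ and $4k/9$. Therefore
\begin{equation}\label{eq:sizes}
k/6-t\le|S_i|\le k/2\qquad(i=1,2,3).
\end{equation}

The algorithm tries every partition with $t\le4$ that
satisfies~\eqref{eq:sizes}, and every solution on $T$. These are at most
$4^kn^4$ choices. For each $i$ and each labelling of $S_i$, it removes from the
chains the values incompatible with those on $T$, and it computes the least
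solution on $S_i$ by Lemma~\ref{lem:pointer}. This takes time
$O(k^2nw^{k/2})\le O(k^2w^{5k/6})$ for each choice. The solutions found on
$S_i$ become the vertices of colour $i$. Two vertices of different colours are
adjacent if their union is a solution.

A triangle, together with the values on $T$, is an embedding. Conversely, for
the choice derived from $p$ the three restrictions $p|_{S_i}$ are vertices,
since a pointwise least solution is lexicographically least in every ordering.
They form a triangle. By \eqref{eq:triangle}, \eqref{eq:sizes} and
$0\le3-\tau\le1$, building the graph and finding a triangle takes time
\[
O\big(k^2\,w^{k-t-(3-\tau)(k/6-t)}\big)\le O\big(k^2\,w^{k-(3-\tau)k/6}\big).
\]
The right-hand side also covers the time for computing the vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply Propositions~\ref{prop:sort} and~\ref{prop:emb}, and solve each instance
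of \textsc{Embedding} by the faster algorithm of Theorem~\ref{thm:first}. The
minimum of $w^kn$ and $w^{k-(3-\tau)k/6}n^4$ is at most their geometric mean
with weights $1-\delta/3$ and $\delta/3$, which is
$w^{k-\delta(3-\tau)k/18}n^{1+\delta}$.
\end{proof}

\section{Band CSP and Multicoloured Clique}\label{sec:second}

The three groups in the previous section may be quite unequal. Here we remove
this loss. By Propositions~\ref{prop:sort} and~\ref{prop:emb}, the next theorem
completes the proof of Theorem~\ref{thm:main}; part~(a) is the case $r=3$,
$\beta=\tau$.

\begin{thm}\label{thm:second}
Let $r,\beta\ge2$ be constants such that \textsc{Multicoloured Clique} with $r$
colours can be solved in time $O(N^\beta)$. Then \textsc{Band CSP} can be
solved in time $k^{O(k)}\cdot w^{\beta k/r}\cdot n^{O(1)}$, where the constants
hidden in the exponents depend only on~$r$.
\end{thm}

From the sets of Corollary~\ref{cor:blocks} one can assemble $r$ groups of size
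at most $k/r+\varepsilon k$, but then the exponent of $n$ grows with
$1/\varepsilon$. To balance the groups exactly, we have to cut through some of
these sets. The labels of a fragment of a set no longer determine its values,
so we guess additional information about them. We show that if this
information is expensive for almost all the sets, then many sets have few
candidate solutions, and the saving pays for the guess. Such a distinction
between frequent and rare values is familiar from~\cite{AYZ97,Mat91}.

We may assume that $\beta\le r$, that $k\ge2$ and, by Lemma~\ref{lem:poly},
that $w\ge2$. Put
\[ d=8r,\qquad M=5r^2d,\qquad \ell=\lceil\log_2n\rceil+1. \]
We write $a\lesssim b$ for $a\le k^{O(k)}n^{O(1)}b$, with constants depending
only on $r$. Note that $w\lesssim1$ and $\ell^k\le k!\,e^\ell\lesssim1$. To
\emph{guess} an object means to try all possibilities for it. If the instance
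is solvable, we fix a least solution $p$ with labelling $\lambda$, and use it
only to say which guesses are \emph{correct}.

\subsection{Blocks and Boxes}

The \emph{first guess} consists of a set $T$ of at most $6d^5$ variables, a
solution on $T$, a partition of $V\setminus T$ into possibly empty
\emph{blocks} of size at most $2k/d^5$ indexed by $[d]^5$, and an ordering of
each block. There are $\lesssim1$ possibilities. For a block $B$ and a
labelling $\alpha$ of $B$, let $\Phi_B(\alpha)$ be the assignment on $B$
computed by Lemma~\ref{lem:poly} from the solution on $T$, if it exists. We
call these assignments the \emph{tuples} of $B$. By Corollary~\ref{cor:blocks}
there is a correct first guess, namely one in which the solution on $T$ is
$p|_T$ and
\[ \Phi_B(\lambda|_B)=p|_B\qquad\text{for every block }B. \]

A \emph{slab} consists of the $d^4$ blocks whose indices have a given value in
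a given coordinate. We also regard it as a set of variables. There are $5d$
slabs. A slab \emph{avoids} $B$ if $B$ is not one of its blocks. Every block
other than $B$ belongs to a slab that avoids~$B$.

Number the elements of each chain $0,1,2,\dots$ in increasing order. A
\emph{dyadic interval} is a non-empty set formed by the elements of one chain
with numbers in $[j2^i,(j+1)2^i)$, for some $j\ge0$ and $0\le i<\ell$.
Singletons and whole non-empty chains are dyadic. The dyadic intervals
containing a given element are nested, and there are at most $\ell$ of them.
Every interval has at most $2\ell$ maximal dyadic subintervals.

Let $h$ be an assignment on a set $H$ of variables, let $x\notin H$ and
$i\in[w]$. The family $\JJJ(x,i,h)$ consists of the chain $C_{x,i}$ and of
every dyadic interval $I\subseteq C_{x,i}$ that, for some $y\in H$ and some
dyadic $J\ni h(y)$, is maximal among the dyadic intervals with
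$I\times J\subseteq R_{xy}$. By Lemma~\ref{lem:band}, the values in $C_{x,i}$
compatible with all of $J$ form an interval. Hence
\begin{equation}\label{eq:family}
|\JJJ(x,i,h)|\le1+(k-1)\cdot\ell\cdot2\ell\le2k\ell^2 .
\end{equation}

Let $A$ be a subset of a block $B$. A \emph{box on $A$} is a product
$Z=\prod_{x\in A}Z_x$ of dyadic intervals $Z_x\subseteq D_x$. All its points
have the same labelling. The \emph{density} of $Z$ is the number of tuples of
$B$ whose restriction to $A$ lies in $Z$, divided by $w^{|B\setminus A|}$. It
is at most~$1$. Let $h$ be an assignment on a slab avoiding $B$. A tuple
$\Phi_B(\alpha)$ is \emph{$(A,h,\theta)$-rare} if its restriction to $A$ lies
in a box $Z$ of density at most $\theta$ such that
$Z_x\in\JJJ(x,\alpha(x),h)$ for all $x\in A$.

\begin{lem}\label{lem:count}
Let $A$, $B$ and $h$ be as above, and let $\theta>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
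\item For each labelling of $A$, at most $\ell^k/\theta$ boxes on $A$ with this
labelling have density at least~$\theta$.
\item At most $(2k\ell^2)^{|B|}\,\theta\,w^{|B|}$ tuples of $B$ are
$(A,h,\theta)$-rare.
\end{enumerate}
\end{lem}
\begin{proof}
At most $w^{|B\setminus A|}$ tuples have a given labelling on $A$, and each of
them is counted by at most $\ell^{|A|}$ boxes. So the densities of the boxes
with this labelling add up to at most $\ell^{|A|}$, which gives (i). For (ii),
there are $w^{|A|}$ labellings of $A$. By~\eqref{eq:family}, each has at most
$(2k\ell^2)^{|A|}$ eligible boxes, and each such box counts at most
$\theta w^{|B\setminus A|}$ tuples.
\end{proof}

We now attach boxes to the solution $p$. For every unordered pair $\{x,y\}$ of
variables choose dyadic intervals $I_{xy}\ni p(x)$ and $I_{yx}\ni p(y)$ such
that
\begin{equation}\label{eq:rect}
I_{xy}\times I_{yx}\subseteq R_{xy}
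\end{equation}
and the product is inclusion-maximal. Such a choice exists because the two
singletons satisfy~\eqref{eq:rect}. For $A\subseteq B$ and a slab $H$ avoiding
$B$, define the box $Z(A,H)$ on $A$ by
\[ Z(A,H)_x=C_{x,\lambda(x)}\cap\bigcap_{y\in H}I_{xy}. \]
The intersected sets are nested, so the intersection is one of them. By
maximality it belongs to $\JJJ(x,\lambda(x),p|_H)$. Clearly $p|_A\in Z(A,H)$.

\begin{lem}\label{lem:light}
Suppose that the first guess is correct. Then one can declare $d^4$ of the
blocks \emph{light}, and choose an integer $g\ge0$, a slab $H_0$, distinct
light blocks $B_1,\dots,B_M$ avoided by $H_0$, and sets $A_i\subseteq B_i$, so
that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $i\in[M]$ we have $g\le|B_i|$, and $p|_{B_i}$ is
$(A_i,p|_{H_0},w^{-g})$-rare.
\item If a block $B$ is not light, $A\subseteq B$, and a slab $H$ avoids $B$,
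then $Z(A,H)$ has density at least $w^{-g-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\theta(B)$ be the least density of $Z(A,H)$ over all $A\subseteq B$ and
all slabs $H$ avoiding $B$. Since $p|_B$ is a tuple, we have
$w^{-|B|}\le\theta(B)\le1$. Declare light the $d^4$ blocks with the smallest
values $\theta(B)$, breaking ties arbitrarily. Choose $g$ so that the largest
of these values lies in $(w^{-g-1},w^{-g}]$. Then (ii) holds.

Every light block $B$ has $w^{-|B|}\le\theta(B)\le w^{-g}$, so $g\le|B|$. Pick
for it a pair $(A,H)$ attaining $\theta(B)$. Then $p|_B$ is
$(A,p|_H,w^{-g})$-rare. Some slab $H_0$ is picked for at least
$d^4/(5d)=\frac{64}{5}r^2d\ge M$ light blocks, which proves (i).
\end{proof}

\subsection{The Reduction}

The \emph{second guess} consists of the objects named in
Lemma~\ref{lem:light}, subject to $0\le g\le|B_i|$ for all $i$. Again there are
$\lesssim1$ possibilities. The \emph{core} is the union of $H_0$ and the light
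blocks. Any $d^4$ blocks contain at most $2k/d=k/(4r)$ variables. So the core
has at most $k/(2r)$ variables, and $Mg\le\sum_i|B_i|\le k/2$. Put
\[ K=\lceil(k-Mg)/r\rceil\ge k/(2r). \]

List the variables of $V\setminus T$ block by block, starting with the core.
Cut the list into $r$ consecutive \emph{segments}. The first takes $K+Mg$
variables and every other takes $K$, as long as variables remain. The segments
cover the list, because $rK+Mg\ge k$. The core lies in the first segment. Every
block has at most $K$ variables, so it meets at most two segments. A block that
meets two is \emph{cut}, and its two pieces are \emph{fragments}. There are
fewer than $2r$ fragments, and no cut block is light.

The \emph{third guess} consists of a \emph{hint} $j(A,H)\in[\ell^kw^{g+1}]$ for
each fragment $A$ and each slab $H$ avoiding the block of $A$. There are at
most $2r\cdot5d$ hints, and so $\lesssim w^{10rdg}$ possibilities.

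\begin{algo}\label{alg:main}
For every outcome of the three guesses, build an $r$-coloured graph $G$ as
follows. Answer \textsc{Yes} if one of these graphs has an $r$-clique, and
\textsc{No} otherwise.
\begin{enumerate}[label=\arabic*.]
\item A \emph{description} of a segment assigns to each of its variables $x$ a
non-empty interval $U(x)$ of a chain of $D_x$. Generate all descriptions that
arise from the following choices.
\begin{enumerate}[label=\roman*)]
\item For each uncut block of the segment other than $B_1,\dots,B_M$, choose a
tuple $s$ and set $U(x)=\{s(x)\}$ on the block.
\item In the first segment, let $h$ be the assignment thus chosen on $H_0$. For
each $i\in[M]$, choose an $(A_i,h,w^{-g})$-rare tuple $s$ of $B_i$ and set
$U(x)=\{s(x)\}$ on~$B_i$.
\item For each fragment $A$ in the segment, choose a labelling of $A$. List, in
a fixed order, the boxes on $A$ with this labelling and with density at least
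$w^{-g-1}$. Intersect the boxes at the positions $j(A,H)$, over all slabs $H$
avoiding the block of $A$. Let the sets $U(x)$, $x\in A$, be the sides of the
intersection. Discard the choice if a position does not exist or the
intersection is empty.
\end{enumerate}
\item Consider the following conditions. Each of them involves at most two
segments.
\begin{enumerate}[label=(C\arabic*)]
\item For $x,y$ in different blocks, $U(x)\times U(y)\subseteq R_{xy}$.
\item For a cut block $B$, with the labelling $\alpha$ given by $U$, the tuple
$\Phi_B(\alpha)$ exists and lies in $\prod_{x\in B}U(x)$.
\end{enumerate}
The vertices of colour $i$ are the descriptions of the $i$-th segment that
satisfy the conditions involving only this segment. Two vertices of different
colours are adjacent if they satisfy the conditions involving both their
segments.
\end{enumerate}
\end{algo}

\begin{lem}\label{lem:correct}
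Algorithm~\ref{alg:main} answers \textsc{Yes} if and only if the instance has a
solution.
\end{lem}
\begin{proof}
Suppose that some $G$ has an $r$-clique. It defines $U$ on $V\setminus T$, and
all the conditions hold. Every block $B$ has a tuple in $\prod_{x\in B}U(x)$,
by construction if it is uncut and by (C2) if it is cut. Combine these tuples
with the guessed solution on $T$. The constraints inside each set $T\cup B$
hold by the definition of $\Phi_B$. Those between different blocks hold by
(C1). So we have a solution on~$V$.

Conversely, suppose that the instance is solvable. Take a correct first guess,
and take the second guess from Lemma~\ref{lem:light}. Let $A$ be a fragment and
$H$ a slab avoiding its block. By Lemma~\ref{lem:light}(ii), the box $Z(A,H)$
occurs in the list for the labelling $\lambda|_A$. By
Lemma~\ref{lem:count}(i), its position is a permitted hint, and we take it as
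$j(A,H)$.

Choose the tuple $p|_B$ for each uncut block $B$. For $B_1,\dots,B_M$ this is
allowed by Lemma~\ref{lem:light}(i). Choose the labelling $\lambda|_A$ for each
fragment $A$. The resulting descriptions satisfy $p(x)\in U(x)$ for all $x$,
which gives (C2).

Finally, let $x$ and $y$ lie in different blocks. We claim that
$U(x)\subseteq I_{xy}$. This is clear if $U(x)=\{p(x)\}$. Otherwise $x$ lies in
a fragment $A$. Some slab $H$ contains $y$ and avoids the block of $A$, and
then $U(x)\subseteq Z(A,H)_x\subseteq I_{xy}$. In the same way
$U(y)\subseteq I_{yx}$, so (C1) follows from~\eqref{eq:rect}. The $r$
descriptions therefore form a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
By Lemma~\ref{lem:correct}, only the running time remains. Fix the three
guesses. Every segment other than the first has at most $w^K$ descriptions, at
most one for each labelling. By Lemma~\ref{lem:count}(ii), the first segment
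has at most
\[
w^{K+Mg-\sum_i|B_i|}\cdot\prod_{i=1}^M(2k\ell^2)^{|B_i|}\,w^{|B_i|-g}
\le(2k\ell^2)^k\,w^K\lesssim w^K
\]
descriptions. Thus $G$ has $\lesssim w^K$ vertices.

Next we bound the time to build $G$. Each block has at most $w^K$ labellings,
and its tuples are computed by Lemma~\ref{lem:poly}. We obtain all non-zero
densities by listing, for every tuple of $B$ and every $A\subseteq B$, the at
most $\ell^k$ boxes that contain its restriction to $A$. We find the rare
tuples of $B_i$ for all $h$ by examining every labelling of $H_0\cup B_i$.
There are at most $w^K$ of these, since this set lies in the core. All this
takes time $\lesssim w^K$, and so does generating the descriptions from the
resulting lists. The edges take time $\lesssim w^{2K}$.

As $\beta\ge2$, one graph is built and searched in time
\[
\lesssim w^{\beta K}\lesssim w^{\beta k/r-\beta Mg/r}\le w^{\beta k/r-10rdg}.
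\]
There are $\lesssim1$ outcomes of the first two guesses, and for each of them
$\lesssim w^{10rdg}$ outcomes of the third. The total time is
$\lesssim w^{\beta k/r}$.
\end{proof}

\subsection{Graphs of Small Dilworth Number}

On the vertices of a graph, the relation $N(a)\subseteq N(b)\cup\{b\}$ is a
preorder. The \emph{Dilworth number} of the graph is the least number of chains
of this preorder that cover all vertices~\cite{FH78}.

\begin{cor}\label{cor:dilworth}
With $r,\beta$ as in Theorem~\ref{thm:second}, an existential sentence $\phi$
with $k$ variables can be evaluated on an $n$-vertex graph of Dilworth number
$w$ in time $2^{O(k^2)}|\phi|\cdot w^{\beta k/r}\cdot n^{O(1)}$.
\end{cor}
\begin{proof}
Break the ties in the preorder, find $w$ chains by
Proposition~\ref{prop:sort}, and order the vertices chain after chain. As in
Proposition~\ref{prop:emb}, it suffices to look for $2^{O(k^2)}$ ordered graphs
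on at most $k$ vertices as ordered induced subgraphs. Each constraint then says
``$a<b$ and $ab$ is an edge'' or ``$a<b$ and $ab$ is not an edge''.

On two different chains, $a<b$ is constant and adjacency is upward closed. On a
single chain, $a<b$ is a staircase. Suppose there that $a<b$, $a'<b'$,
$a\le a'$ and $b\le b'$. If $ab$ is an edge, then so is $ab'$, and then so is
$a'b'$. Hence, on the pairs with $a<b$, adjacency agrees with a staircase,
namely the upward closure of the adjacent pairs with $a<b$. All constraints are
therefore bands on pairs of chains, and Theorem~\ref{thm:second} applies.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

It remains to see how much room for improvement is left. Let the \emph{clique
exponent} $\gamma$ be the infimum of $\beta/r$ over all $r,\beta\ge2$ such that
$r$-cliques can be detected in time $O(N^\beta)$. Thus $\gamma\le\omega/3$. The
\emph{width exponent} of one of our problems is the infimum of all $\rho\ge0$
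such that it can be solved in time $f\cdot w^{\rho k}\cdot n^{O(1)}$, where $f$
depends only on $|\phi|$ (on $k$, for \textsc{Band CSP}).

\begin{thm}\label{thm:lower}
The width exponent equals $\gamma$ for \textsc{Band CSP}, and also for
existential FO model checking on graphs of Dilworth number $w$. For
\textsc{Poset $\exists$-FO-Model Checking} it lies between $\gamma/2$
and~$\gamma$.
\end{thm}

For posets we use the usual doubling of vertices, together with a small gadget
that names the colours.

\begin{lem}\label{lem:gadget}
For every $r\ge2$ there is an existential sentence $\phi_r$ with
$2r+O(\log r)$ variables with the following property. From a properly
$r$-coloured graph $G$ on $N$ vertices one can construct a poset $\PPP$ of size
$2N+O(\log r)$, in time quadratic in this size, such that $\PPP\models\phi_r$
if and only if $G$ has an $r$-clique.
\end{lem}
\begin{proof}
Write the colours $1,\dots,r$ in binary with $b=\lceil\log_2(r+1)\rceil$ bits.
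The poset has elements $v^-,v^+$ for each vertex $v$, a chain
$c_1<\dots<c_{2b+1}$, and elements $u_j,z_j$ for $j\in[b]$. The other strict
comparabilities are the following:
\begin{itemize}
\item $v_1^-<v_2^+$ if $v_1=v_2$ or $v_1v_2\in E(G)$;
\item $c_i<u_j$ if $i\le j$, and $z_j<c_i$ if $i\ge b+1+j$;
\item $v^-<u_j$ and $z_j<v^+$ if bit $j$ of the colour of $v$ is $1$.
\end{itemize}
Only an element $c_i$ can have elements both below and above it, and no $c_i$
lies between some $z_j$ and some $u_{j'}$. Hence the relation is transitive.

The $c_i$ form the only chain with $2b+1$ elements. Outside this chain, $u_j$
is the only element above $c_j$ and not above $c_{j+1}$, and $z_j$ is the only
element below $c_{b+1+j}$ and not below $c_{b+j}$. So a quantifier-free formula
forces $4b+1$ variables to take exactly these values.

The sentence $\phi_r$ has further variables $x_i,y_i$ for $i\in[r]$, required
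to differ from the previous ones. It states that $x_i<u_j$ and $z_j<y_i$ each
hold exactly when bit $j$ of $i$ is $1$, and that $x_i<y_{i'}$ for all
$i,i'\in[r]$. Since $i\ne0$, the first condition means that $x_i=v_i^-$ and
$y_i=\bar v_i^+$ for vertices $v_i,\bar v_i$ of colour $i$. Since the colouring
is proper, the second means that $v_i=\bar v_i$ for all $i$ and that these
vertices form a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bounds are Theorem~\ref{thm:second}, Corollary~\ref{cor:dilworth} and
Theorem~\ref{thm:main}. For the lower bounds, suppose that there is an
algorithm with running time $f\cdot w^{\rho k}n^c$.

Detecting an $r$-clique is an instance of \textsc{Band CSP} with $k=r$ and
$w=n=N$, in which all chains are singletons. It is also expressed by an
existential sentence with $r$ variables on a graph of Dilworth number at most
$N$. In both cases we get $\gamma\le\max\{2,\rho r+c\}/r$ for every $r$, and
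thus $\gamma\le\rho$. For posets, Lemma~\ref{lem:gadget} gives
$\gamma\le\max\{2,\rho(2r+O(\log r))+c\}/r$ for every $r$, and thus
$\gamma\le2\rho$.
\end{proof}

For a fixed sentence and a fixed width, Theorem~\ref{thm:main}(b) with
$\delta=0$ takes time $O(n\log n)$. The classical argument for sorting shows
that this is optimal.

\begin{prop}
Every deterministic algorithm that evaluates
$\exists x\exists y\,(x\not\le y\wedge y\not\le x)$ on $n$-element posets of
width at most two makes at least $\log_2n!$ tests of $\le^P$ on some input.
\end{prop}
\begin{proof}
On a linear order, the algorithm must test $a\le^Pb$ whenever $b$ immediately
follows $a$. Otherwise, deleting this one pair from the relation gives a poset
of width two that satisfies the sentence and returns the same answers. These
tests identify the linear order. So the $n!$ linear orders reach distinct
leaves of the binary decision tree.
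\end{proof}

\section{Conclusions}

Existential FO model checking on posets does not require trying all $w^k$
assignments of variables to chains. Any speed-up of clique detection carries
over, with the width in place of the number of vertices. For band constraints
and for graphs of small Dilworth number, no better exponent is possible.

Two questions remain open. The first is where in $[\gamma/2,\gamma]$ the width
exponent for posets lies. Our lower bound spends two variables on each vertex
of the clique, because transitivity prevents a direct encoding of arbitrary
relations among three colour classes. The second concerns the polynomial factor
in Theorem~\ref{thm:main}(a). Its degree is independent of $k$, $w$ and $\tau$,
but our proof gives about $5\cdot10^7$, and we have not tried to reduce it. We
do not know whether the factor $w^{\tau k/3}$ can be combined with a quadratic,
or even near-linear, dependence on~$n$.

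\end{document}
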